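\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{conclusion}{Conclusion}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notations}{Notations}
\newtheorem*{example}{Example}

\newcommand{\ind}{\downarrow}
\newcommand{\nind}{\not\downarrow}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Tr}{\mathcal T}
\newcommand{\C}{\mathfrak C}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A direct proof of the Shami--Shelah theorem on rigid
$\aleph_\epsilon$-saturated models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
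We prove directly that a superstable NDOP theory $T$ with one rigid
$\aleph_\epsilon$-saturated model has $2^\lambda$ of them in each power
$\lambda>2^{|T|}$. The proof uses neither infinitary logic nor
uniqueness of decompositions, and $T$ need not be countable.
\end{abstract}

\section{Introduction}

Contrary to a conjecture of Ehrenfeucht, the cardinals in which a theory
has a rigid model can form a very irregular class \cite{Sh76}. Shami and
Shelah \cite{SS} showed that this irregularity disappears above the
continuum for $\aleph_\epsilon$-saturated models of a countable
superstable NDOP theory: if one such model is rigid, then there are
$2^\lambda$ rigid ones in every power $\lambda>2^{\aleph_0}$. We give a
simpler proof of this theorem (Theorem~\ref{main} below).

Call an automorphism of a model \emph{neutral} if it sends each regular
type over the model to a nonorthogonal one. As in \cite{SS}, there are two
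questions to answer about $\aleph_\epsilon$-saturated models:

\smallskip\noindent
1) Why does a nontrivial neutral automorphism of one model prevent all the
others from being rigid?

\noindent
2) How does one build many models having only neutral automorphisms?
\smallskip

In \cite{SS} the answer to 1) rests on the main theorem of the long paper
\cite{Sh401}, which characterizes these models by an infinitary logic with
dimension quantifiers. The answer to 2) rests on the near uniqueness of
tree decompositions and on a construction of strongly rigid trees. We use
none of these. What we quote is basic material on prime models, regular
types and NDOP, stated as Facts 1--5.

Section 2 recalls most of that material and observes that NDOP holds over
arbitrary sets. In section 3 we answer 1). Partial neutral maps which can
always be extended are shown to amalgamate, so the required automorphism is
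obtained one element at a time by Zorn's lemma. The model is not
decomposed and no dimensions are compared. In section 4 we answer 2). We
attach distinct codes to a sparse set of regular types, and show that an
automorphism preserving these types up to nonorthogonality is neutral.

The division into 1) and 2), Theorem~\ref{deep} with the idea of its proof,
and the use of conjugates of a given neutral automorphism come from
\cite{SS}. Lemma~\ref{amalg} plays the part of the addition theorem of
\cite{Sh401}. Coding ordinals by trees, and controlling the coding by
triviality and ranks, go back to the counting of models of deep theories
\cite{ShC,HM,BH}. The recovery of tree structure from nonorthogonality
classes is studied in \cite{SL}.

Throughout, $T$ is a complete superstable NDOP theory with infinite models,
and we work in a monster model $\C=\C^{eq}$. We write \emph{a-model} for
$\aleph_\epsilon$-saturated model and \emph{a-prime} for
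$\aleph_\epsilon$-prime. The letters $M,N,P$ always denote a-models, and
$a,b,c,\dots$ denote finite tuples. $M[A]$ is an a-prime model over
$M\cup A$. A set is \emph{closed} if it is algebraically closed, and
\emph{small} if it is the algebraic closure of a finite set. We write
$B\ind_A C$ for independence. $X$ \emph{dominates} $Y$ over $A$ if
$B\ind_A X$ implies $B\ind_A Y$ for all $B$.

\section{Nonorthogonality classes over arbitrary sets}

The three facts in this section hold in any superstable theory; see
\cite[Chapters IV, V and X.1]{ShC} or \cite{Ma}.

\begin{definition}
A \emph{class} is a nonorthogonality class of stationary regular types.
$\R(A)$ is the set of classes nonorthogonal to some type over $\acl(A)$.
\end{definition}

Thus $\R(A)=\R(\acl A)$, and by superstability $\R(A)$ is the union of the
sets $\R(A_0)$ for finite $A_0\subseteq A$.

\begin{fact}\label{prime}
Over any set $A$ there is an a-prime model. It is unique up to isomorphism
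over $A$ and has power at most $|A|+2^{|T|}$. For each $c$ in it,
$\stp(c/A_0)\vdash\tp(c/A)$ for some finite $A_0\subseteq A$. Also, $A$
dominates $M[A]$ over $M$.
\end{fact}

\begin{fact}\label{orth}
1) Two stationary types are nonorthogonal if and only if some class is
nonorthogonal to both. If $a$ dominates $b$ over $M$, every class
nonorthogonal to $\tp(b/M)$ is nonorthogonal to $\tp(a/M)$.

\noindent
2) If $\tp(a/M)$ is regular, $a$ cannot fork over $M$ with each of two sets
which are independent over $M$.

\noindent
3) An automorphism of $\C$ fixing $\acl(A)$ pointwise fixes $\R(A)$
pointwise.

\noindent
4) If $A\subseteq B\cap C$ and $B\ind_A C$, then $\R(B)\cap\R(C)=\R(A)$.
\end{fact}

\begin{fact}\label{reg}
Every class in $\R(M)$ has a member in $S(M)$. Any $M[c]$ has the form
$M[I]$, where $I$ is a finite $M$-independent set of realizations of
regular types nonorthogonal to $\tp(c/M)$. These types can be chosen freely
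in $S(M)$ within their classes.

In particular, if $M\subseteq P$ and all classes nonorthogonal to
$\tp(c/P)$ lie in $\R(M)$, then $P[c]=P[e]$ for some $e$ with $e\ind_M P$.
\end{fact}

NDOP says that $\R(M[M_1M_2])=\R(M_1)\cup\R(M_2)$ whenever $M_1,M_2$ are
independent extensions of $M$. If $B\ind_M C$, any $M[BC]$ embeds over
$MBC$ into an a-prime model over $M[B]\cup M[C]$. Hence, for suitable
choices of $M[B]$ and $M[C]$,
\[
 \R(M[BC])\subseteq\R(M[B])\cup\R(M[C]). \tag{$*$}
\]

\begin{lemma}\label{union}
If $A\subseteq B\cap C$ and $B\ind_A C$, then $\R(BC)=\R(B)\cup\R(C)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\R(BC)$, and take $M\supseteq A$ with $M\ind_A BC$. By $(*)$
we may assume $\alpha\in\R(M[B])$. Domination gives $M[B]\ind_M C$, so
$M[B]\ind_A C$, and so $M[B]\ind_B BC$. By Fact~\ref{orth}(4),
$\alpha\in\R(B)$.
\end{proof}

\section{Consequences of having a rigid $\aleph_\epsilon$-saturated model}

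In this section we show that if $T$ has a rigid a-model, then $T$ is
strongly deep and no a-model has a nontrivial neutral automorphism.

\begin{definition}
A regular type $\tp(a/M)$ has \emph{depth zero} if $\R(M[a])=\R(M)$. $T$ is
\emph{strongly deep} if no regular type has depth zero.
\end{definition}

\begin{fact}\label{triv}
1) {\rm\cite[X.4, X.7.2]{ShC}} Having depth zero is invariant under
parallelism. Under NDOP, a regular type not of depth zero is trivial:
pairwise independent realizations of it are independent.

\noindent
2) {\rm\cite[Proposition 2]{Go}} A superstable theory whose regular types
are all trivial is trivial: any sets which are pairwise independent over a
set $A$ are independent over $A$.
\end{fact}

\begin{theorem}\label{deep}
If $T$ has a rigid a-model $N$, then $T$ is strongly deep.
\end{theorem}

\begin{proof}
Suppose that $p$ has depth zero. After conjugation, $p$ is based on a small
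$A\subseteq N$. Choose in $N$ an infinite Morley sequence $I$ of $p|A$ and
two further terms $a,b$ of that sequence. Let $M_0\subseteq N$ be a-prime
over $AI$. For $c\in M_0$ there is a finite $I_0\subseteq I$ such that
every realization of $\stp(c/AI_0)$ is independent from $I$ over $AI_0$.
Since $\stp(ab/AI_0)$ is realized in $I$, we get $c\ind_{AI_0}ab$. Hence
$M_0\ind_A ab$.

Let $M$ be a maximal subset of $N$ containing $M_0$ with $M\ind_{M_0}ab$.
By domination it is an a-model. Take $P=M[ab]\subseteq N$. By $(*)$,
$\R(P)=\R(M)$. If $P\ne N$, Fact~\ref{reg} gives $e\in N\setminus P$ with
$e\ind_M P$, contrary to maximality. So $N=M[ab]$. By uniqueness of a-prime
models, the map fixing $M$ and exchanging $a$ and $b$ extends to an
automorphism of $N$, a contradiction.
\end{proof}

For the rest of the section $T$ is strongly deep, and so trivial by
Fact~\ref{triv}. The next lemma shows that classes control forking.

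\begin{lemma}\label{dom}
If $A\subseteq X\cap Y$ and $\R(Y)\subseteq\R(X)$, then $X$ dominates $Y$
over $A$.
\end{lemma}

\begin{proof}
Suppose $B\ind_A X$ and $B\nind_A Y$. We may assume $Y=Ay$ with $y$ finite.
Take $M\supseteq A$ with $M\ind_A BXY$, and put $N=M[X]$. Then $B\ind_M N$
and $B\nind_M y$, and Lemma~\ref{union} gives $\R(My)\subseteq\R(N)$. Take
$P\supseteq NBy$, and choose $M[y]$ independent from $P$ over $My$.

By Fact~\ref{reg} and triviality, $B$ forks over $M$ with some $a\in M[y]$
such that $\tp(a/M)$ is regular. Take $M[a]\subseteq M[y]$. As $T$ is
strongly deep, there are $d\in M[a]$ and $\alpha\in\R(d)\setminus\R(M)$.

Since $d\ind_{My}P$, every class nonorthogonal to $\tp(d/P)$ lies in
$\R(My)\subseteq\R(N)$. So $P[d]=P[e]$ with $e\ind_N P$, and $(*)$ gives
$\alpha\in\R(P)\cup\R(N[e])$. If $\alpha\in\R(P)$, then $\alpha\in\R(My)$
by Fact~\ref{orth}(4). Thus $\alpha\in\R(N[e])$ in either case. By
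Fact~\ref{orth}(4), $N[e]$ forks over $M$ with $M[a]$, hence with $a$. But
$N[e]\ind_N P$, so $N[e]\ind_M B$. This contradicts Fact~\ref{orth}(2).
\end{proof}

Taking $X=A$ and $Y=Ac$ we obtain:

\begin{conclusion}\label{new}
If $c\notin\acl(A)$, then $\R(Ac)\ne\R(A)$.
\end{conclusion}

\begin{definition}
An elementary map with closed domain $A$ is \emph{neutral} if it fixes
every class in $\R(A)$. (It acts on these classes by Fact~\ref{orth}(3).) A
\emph{system} is a family of neutral maps with small domains such that, for
every $c\in\C$, every member has an extension in the family defined at $c$.
Let $\F$ be the union of all systems.
\end{definition}

Clearly $\F$ is a system, and it is closed under restriction to small sets
and under conjugation by automorphisms of $\C$. The neutral automorphisms
of an a-model, other than the identity, are the nontrivial nonorthogonal
automorphisms of \cite{SS}.

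\begin{lemma}\label{amalg}
Let $f,g\in\F$ have domains $B,C$ and agree on a closed set
$A\subseteq B\cap C$ with $B\ind_A C$. Then $f\cup g$ is elementary, and
every elementary extension of it to $\acl(BC)$ belongs to $\F$.
\end{lemma}

\begin{proof}
Extend $f$ to some $k\in\F$ defined on $C$. Then $fB\ind_{fA}kC$ and
$\R(kC)=\R(C)=\R(gC)$. By Lemma~\ref{dom},
\[
 fB\ind_{fA}gC. \tag{$**$}
\]
So $f\cup g$ is elementary, by stationarity over $A$.

Let $\G$ be the family of all elementary extensions of $f\cup g$ to
$\acl(BC)$, for all $f,g,A,B,C$ as in the statement. Its members are
neutral by Lemma~\ref{union}. It suffices to show that $\G$ is a system.
Given a member of $\G$ and a tuple $c$, choose an extension $h\in\G$ whose
domain $D$ makes the Lascar rank $U(c/D)$ least. Let $f,g,A,B,C$ now be the
data for $h$, and suppose $c\notin D$.

By Lemma~\ref{union} and Fact~\ref{orth}(1), $\tp(c/D)$ is nonorthogonal to
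a type over $B$ or over $C$, say over $C$. So there are $E\supseteq D$ and
$e$ with $c\ind_D E$, $e\ind_C E$ and $c\nind_E e$. Then $c\nind_D e$, for
otherwise $c,e,E$ would contradict triviality over $D$.

Extend $g$ to $g'\in\F$ with domain $C'=\acl(Ce)$. We have $D\ind_C C'$,
and hence $B\ind_A C'$. Applying $(**)$ to $f,g'$ gives $hD\ind_{gC}g'C'$.
By stationarity over $C$, the map $h\cup g'$ is elementary. Any elementary
extension of it to $\acl(BC')$ lies in $\G$, and $U(c/BC')<U(c/D)$. This
contradicts the choice of $h$.
\end{proof}

\begin{theorem}\label{transfer}
Let $T$ be strongly deep. If some a-model $M$ has a neutral automorphism
$\sigma\ne id$, then no a-model is rigid.
\end{theorem}

\begin{proof}
The conjugates of the restrictions of $\sigma$ to small sets form a system.
Indeed, if $A\subseteq M$ is small, any $c$ can be moved into $M$ by an
automorphism fixing $A\cup\sigma A$ pointwise. So these conjugates lie in
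$\F$.

Let $N$ be any a-model. One of the conjugates, say $f_0$, moves some
element and has domain and range in $N$. By Zorn's lemma, extend $f_0$ to a
maximal elementary map $f$ from a closed set $D\subseteq N$ into $N$ whose
restrictions to small sets all lie in $\F$.

Let $c\in N$. Choose a small $A\subseteq D$ with $c\ind_A D$, and extend
$f|A$ to $g\in\F$ with domain $C=\acl(Ac)$. Conjugating $g$ over $C\cup fA$
we may assume $g(c)\in N$, and so $gC\subseteq N$. Apply Lemma~\ref{amalg}
to $f|B$ and $g$ for all small $B$ with $A\subseteq B\subseteq D$. It shows
that $f\cup g$ extends to an elementary map from $\acl(Dc)$ into $N$ whose
small restrictions lie in $\F$. By maximality $c\in D$.

Thus $f$ is a neutral embedding of $N$ into itself. Then $\R(fN)=\R(N)$, so
$f$ is onto by Conclusion~\ref{new}. As $f\ne id$, $N$ is not rigid.
\end{proof}

\section{Building models whose automorphisms are neutral}

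In this section we fix $\lambda>2^{|T|}$ and prove the following theorem,
from which the main result follows at once.

\begin{theorem}\label{build}
If $T$ is strongly deep, it has $2^\lambda$ pairwise nonisomorphic a-models
of power $\lambda$ all of whose automorphisms are neutral.
\end{theorem}

Assume that $T$ is strongly deep. The models will be a-prime over subtrees
of a single tree, which we describe first.

For a class $\alpha$, let $\rk(\alpha)$ be the least $U$-rank of a
stationary type nonorthogonal to $\alpha$. If $\alpha\in\R(M)$, then
$\alpha$ has a member of this rank in $S(M)$. To see this, use
Fact~\ref{orth}(3) to move the base of a type of least rank into $M$,
obtaining $q=\tp(c/M)$. Write $M[c]=M[I]$ as in Fact~\ref{reg}, with
$d\in I$ of class $\alpha$, and let $I'=I\setminus\{d\}$. Since $c$ forks
with $d$ over $MI'$, minimality gives $c\ind_M I'$, so $I'$ is empty. Thus
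$\alpha$ is the only class nonorthogonal to $q$. Forking extensions of $q$
are orthogonal to $\alpha$ by minimality, so $q$ is regular.

\begin{notations}
1) We define a tree $\Tr$ of height $\omega$, with a-models $N_\eta$ and
sets of classes $L_\eta$ for $\eta\in\Tr$. At the root, $N_\eta$ is a-prime
over $\emptyset$ and $L_\eta=\R(N_\eta)$. Given $\eta$, choose for each
$\alpha\in L_\eta$ a member $p_\alpha\in S(N_\eta)$ of rank $\rk(\alpha)$,
and give $\eta$ a set of $\lambda$ successors, the \emph{children of
$\alpha$}. For each child $\mu$ of $\alpha$ let $a_\mu$ realize $p_\alpha$.
The $a_\mu$, for all successors $\mu$ of $\eta$, are taken independent over
$N_\eta$. Put
\[
 \mu^-=\eta,\qquad N_\mu=N_\eta[a_\mu],\qquad
 L_\mu=\R(N_\mu)\setminus\R(N_\eta).
\]
Each $L_\eta$ is nonempty, and $|L_\eta|,|N_\eta|\le 2^{|T|}$. So
$|\Tr|=\lambda$.

\noindent
2) A class $\beta$ \emph{lies over} a node $\mu$ if $\beta\in L_\nu$ for
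some $\nu\ge\mu$. Write $\alpha<\beta$ if $\beta$ lies over a child of
$\alpha$.

\noindent
3) A \emph{subtree} is a nonempty downward closed $J\subseteq\Tr$. Put
$N_J=\bigcup_{\eta\in J}N_\eta$ (this is only a set), and let $M_J$ be
a-prime over $N_J$.
\end{notations}

The usual properties of such trees are as follows
(\cite[X.2, X.3]{ShC}, \cite{HM}).

\begin{fact}\label{tree}
1) If $J$ is a subtree and $\mu\notin J$, then $N_\mu\ind_{N_{\mu^-}}N_J$.

\noindent
2) If $\mu\le\nu$ and $\mu$ is not the root, $a_\mu$ dominates $N_\nu$ over
$N_{\mu^-}$.

\noindent
3) (By NDOP.) $\R(M_J)$ is the disjoint union of the $L_\eta$ for
$\eta\in J$.
\end{fact}

The next notion does not mention the tree, and is preserved by
isomorphisms.

\begin{definition}
Let $\alpha\in\R(M)$ and $S\subseteq\R(M)$. We say that $\alpha$
\emph{sees} $S$ in $M$ if there are a small $A\subseteq M$, a member
$p\in S(A)$ of $\alpha$ with $U(p)=\rk(\alpha)$, and a Morley sequence
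$\langle b_i\mid i<\lambda\rangle$ of $p$ in $M$, such that each
$\R(Ab_i)\setminus\R(A)$ meets $S$.
\end{definition}

\begin{lemma}\label{see}
The following hold in $M_J$.

\noindent
1) If $L_\mu\subseteq S$ for $\lambda$ children $\mu\in J$ of $\alpha$,
then $\alpha$ sees $S$.

\noindent
2) If $\alpha$ sees $S$, then for $\lambda$ children $\mu\in J$ of $\alpha$
there is $\beta\in S$ lying over $\mu$ such that $\rk(\gamma)<\rk(\alpha)$
whenever $\alpha<\gamma<\beta$.
\end{lemma}

\begin{proof}
Let $\alpha\in L_\eta$. For 1), base $p_\alpha$ on a small
$A\subseteq N_\eta$ and use the $a_\mu$. The set
$\R(Aa_\mu)\setminus\R(A)$ is nonempty by Conclusion~\ref{new}, and is
contained in $L_\mu$ by Fact~\ref{orth}(4).

For 2), take $A,p,b_i$ as in the definition. Choose a finite subtree
$K\subseteq J$ containing $\eta$ with $A\ind_{N_K}N_J$. By
Fact~\ref{tree}(1), $A\ind_{N_{\mu^-}}a_\mu$ for all $\mu\in J\setminus K$.
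As $|N_K|<\lambda$, after discarding fewer than $\lambda$ terms the $b_i$
form a Morley sequence of $p|AN_K$.

Fix $i$, and take $\beta\in S$ in $\R(Ab_i)\setminus\R(A)$, say
$\beta\in L_\nu$. By Fact~\ref{orth}(4), $\nu\notin K$. Consider any
$\mu\le\nu$ outside $K$. Since $\beta\notin\R(N_{\mu^-})$, the same fact
shows that $Ab_i$ forks with $N_\nu$ over $N_{\mu^-}$. By
Fact~\ref{tree}(2) it forks with $a_\mu$, and so
\[
 b_i\nind_{AN_{\mu^-}}a_\mu .
\]
Hence $\stp(b_i/AN_{\mu^-})$ is nonorthogonal to the class $\gamma$ of
which $\mu$ is a child. For the least such $\mu$, call it $\mu_i$, this
type is a nonforking extension of $p$, so $\gamma=\alpha$. For each later
$\mu$ it is a forking extension of $p$, because $a_{\mu_i}\in N_{\mu^-}$;
so $\rk(\gamma)<\rk(\alpha)$. Thus $\mu_i$ and $\beta$ are as required.
Finally, each $a_\mu$ forks over $AN_\eta$ with only finitely many $b_i$,
so there are $\lambda$ distinct $\mu_i$.
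\end{proof}

So $\alpha$ cannot see past a class of rank at least $\rk(\alpha)$. We
shall use such classes to screen different codes from each other.

\begin{definition}
For a class $\alpha$ of the tree let
$s(\alpha)=\sup\{\rk(\gamma)+1\mid\gamma\ge\alpha\}$. Call $\alpha$
\emph{steady} if $s(\gamma)=s(\alpha)$ for all $\gamma\ge\alpha$. Call it a
\emph{site} if, in addition, $\rk(\gamma)\ge\rk(\alpha)$ for all
$\gamma\ge\alpha$.
\end{definition}

Every class above a steady class is steady. The function $s$ is weakly
decreasing, so there is a site above any class: first minimize $s$, and
then minimize $\rk$.

\begin{lemma}\label{mark}
Every class $\alpha$ of the tree has distinct children $\mu_n$
$(n<\omega)$, and sites $\beta_n$ lying over $\mu_n$, such that:

\noindent
1) For each $n$ and each steady $\alpha'\le\alpha$ there is $\gamma$ with
$\alpha<\gamma<\beta_n$ and $\rk(\gamma)\ge\rk(\alpha')$.

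\noindent
2) An automorphism of $\C$ which fixes infinitely many $\beta_n$ fixes
$\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha\in L_\eta$, let $\mu$ be a child of $\alpha$, and let
$\delta\in L_\mu$. Each of the finitely many steady $\alpha'\le\alpha$
satisfies $\rk(\alpha')<s(\alpha')=s(\delta)$. So some $\gamma\ge\delta$
has rank at least that of each of them. Choose a site $\beta_\mu>\gamma$,
say in $L_\nu$. Choose $b_\mu\in N_\nu$ with $\beta_\mu\in\R(b_\mu)$, and a
finite $A_\mu\subseteq N_\eta$ with $b_\mu\ind_{A_\mu}N_\eta$. Since
$\lambda>|N_\eta|$, there are distinct children $\mu_n$ for which
$A_{\mu_n}$ is the same set $A$. Write $\beta_n,b_n$ for the corresponding
objects. Then 1) holds.

By Fact~\ref{tree}(1),(2), the $b_n$ are independent over $N_\eta$, hence
over $A$. By Facts~\ref{tree}(2) and~\ref{orth}(1), $\alpha$ is the only
class nonorthogonal to $q_n=\stp(b_n/A)$. Let $\sigma$ fix infinitely many
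$\beta_n$, and put $B=A\cup\sigma A$. For all but finitely many $n$ we have
$b_n\ind_A B$ and $\sigma b_n\ind_{\sigma A}B$. Take such an $n$ with
$\sigma\beta_n=\beta_n$. Since $\beta_n\notin\R(A)$, Fact~\ref{orth}(4)
gives $\beta_n\notin\R(B)$. But $\beta_n\in\R(b_n)\cap\R(\sigma b_n)$, so
$b_n\nind_B\sigma b_n$. Thus $q_n\not\perp\sigma q_n$, and
$\sigma\alpha=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{build}]
Assign distinct nonzero limit ordinals $\xi_\beta<\lambda$ to the classes
$\beta$ of the tree. Let $X$ be any set of successor ordinals below
$\lambda$. We build a subtree $J=J(X)$ and give each class $\alpha$ of its
nodes a label $\ell(\alpha)\subseteq\lambda$. As usual, an ordinal is the
set of its predecessors.

Start with the root, and label its classes $0$. In each of $\omega$ rounds,
treat as follows every class $\alpha$ labelled in the preceding round. At
most one child of $\alpha$ is already in $J$ at that point.

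\begin{itemize}
\item[a)] Take $\mu_n,\beta_n$ from Lemma~\ref{mark}. For each $n$ such
that $\mu_n$ is not yet in $J$, add the path from $\mu_n$ to the node $\nu$
with $\beta_n\in L_\nu$. Call $\beta_n$ a \emph{marker} and label it
$X\cup\{\xi_{\beta_n}\}$. Label all other classes of these nodes $0$.
\item[b)] For each $\zeta\in\ell(\alpha)$, add $\lambda$ further children
$\mu$ of $\alpha$, and give all classes in these $L_\mu$ the label $\zeta$.
\end{itemize}

Markers have distinct nonempty labels, which are not ordinals. All other
labels are ordinals. We have $|J|=\lambda$, and so $|M_J|=\lambda$. A class
with nonzero label is a marker or is above one, so it is steady. Let
$S_\zeta$ be the set of classes with label $\zeta$.

\begin{claim}
In $M_J$, a class $\alpha$ sees $S_\zeta$ for each $\zeta\in\ell(\alpha)$,
and every set seen by $\alpha$ meets
$\bigcup_{\zeta\in\ell(\alpha)}S_\zeta$.
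\end{claim}

The first assertion is Lemma~\ref{see}(1). For the second, let $\alpha$ see
$S$. All but countably many children of $\alpha$ in $J$ come from b). So in
Lemma~\ref{see}(2) we can take $\mu$ coming from b), and $\beta\in S$ over
$\mu$ as described there. In particular $\ell(\alpha)\ne0$.

If $\alpha$ is a marker, it is a site. Then no class is strictly between
$\alpha$ and $\beta$, so $\beta\in L_\mu$ and $\ell(\beta)\in\ell(\alpha)$.

Otherwise $\ell(\alpha)$ is a nonzero ordinal. No $\beta'$ with
$\alpha<\beta'\le\beta$ is a marker. Indeed, the intermediate classes on a
path added in a) have label $0$, so such a marker would have been added
when treating some class $\ge\alpha$. As $\alpha$ is steady,
Lemma~\ref{mark}(1) would put a class of rank at least $\rk(\alpha)$
strictly between $\alpha$ and $\beta'$, contrary to the choice of $\beta$.
Hence, along the chain of classes from $\alpha$ to $\beta$, each label
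after the first is $0$ or an element of the preceding label. Again
$\ell(\beta)\in\ell(\alpha)$, and the claim is proved.

\smallskip
By the claim,
\[
 \ell(\alpha)=\{\zeta<\lambda\mid\alpha\text{ sees }S_\zeta\}.
\]
Also by the claim, $\alpha\in S_\xi$ if and only if $\alpha$ sees $S_\zeta$
for every $\zeta<\xi$ and does not see the complement of
$\bigcup_{\zeta<\xi}S_\zeta$. By induction on $\xi$, an isomorphism
$M_{J(X)}\to M_{J(X')}$ therefore matches the sets $S_\xi$ of the two
models, and so it preserves all labels. Looking at a marker gives $X=X'$.
Thus we have $2^\lambda$ nonisomorphic models. An automorphism of
$M_{J(X)}$ fixes every marker, since no other class has the same label. By
Lemma~\ref{mark}(2) it fixes every class in $\R(M_{J(X)})$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be superstable with NDOP, and suppose that $T$ has a rigid
$\aleph_\epsilon$-saturated model. Then in each power $\lambda>2^{|T|}$
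there are $2^\lambda$ pairwise nonisomorphic rigid
$\aleph_\epsilon$-saturated models of $T$. For countable $T$ this covers
every $\lambda>2^{\aleph_0}$.
\end{theorem}

\begin{proof}
$T$ is strongly deep by Theorem~\ref{deep}. By Theorem~\ref{transfer},
every neutral automorphism of an a-model is the identity. So the models of
Theorem~\ref{build} are rigid.
\end{proof}

\begin{example}
Let $T$ be the theory of acyclic graphs in which every vertex has infinite
degree. It is $\omega$-stable, NDOP and strongly deep. There is one class
of rank $\omega$, that of a vertex in a new component, and for each vertex
$v$ one class of rank $1$, that of a new neighbour of $v$. A neutral
automorphism therefore fixes every vertex, and the models of
Theorem~\ref{build} are rigid. The example also shows why codes are kept on
steady classes. Any vertex of a component can serve as its root, so the
class of rank $\omega$, which is not steady, would see arbitrarily far up
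the tree if it had $\lambda$ children.
\end{example}

\end{document}
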